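# In-phase octahedral tilts and static nanoscale structural correlations in magnetoresistive manganites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a relation between the average structure of a perovskite manganite and its static nanoscale correlations. The potential of the randomly placed dopants can pin the CE-type distortion at first order in the octahedral tilts only if there is an in-phase tilt about the normal to the CE plane. For weak disorder and arbitrary interactions, the leading static intensity is generically nonzero in the orthorhombic $O$ phase. It is exactly zero in the rhombohedral phase and in the basal plane of the tetragonal phase. All 15 tilt systems are classified. For a layer model with disorder of any strength, we prove that in-phase stacking maximizes the diffuse scattering in the CE plane, while the total diffuse scattering does not depend on the stacking. These results provide a mechanism for the loss of the correlation peak at the orthorhombic-to-rhombohedral transition. They also show that an orthorhombic lattice is neither necessary nor sufficient for pinning by weak disorder.

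---

The magnetoresistance of the perovskite manganites is largest when their paramagnetic phase is a good insulator [1]. Diffraction experiments have linked this insulating behavior to Jahn-Teller distortions that are correlated over about a nanometer. The correlations resemble the CE-type charge and orbital order of the half-doped compounds, and they produce broad peaks near the pseudocubic wave vector $(\frac14,\frac14,0)$ [2].

Kiryukhin *et al.* [3] discovered that these peaks depend on the average structure. In La$_{0.75}$(Ca$_{0.45}$Sr$_{0.55}$)$_{0.25}$MnO$_3$ they are present in the orthorhombic $O$ phase ($Pbnm$) and vanish on entering the rhombohedral $R$ phase ($R\bar3c$). They were not detected in a tetragonal ($I4/mcm$) compound either. The authors conjectured that only an orthorhombic lattice supports the correlations. They connected this with the contraction of its $c$ axis and called for a calculation.

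Later experiments sharpened the problem. The uncorrelated distortions show no significant anomaly at the $O$-$R$ transition [4]. In orthorhombic La$_{0.7}$Ca$_{0.3}$MnO$_3$, the x-ray peak is mainly elastic [5]. In rhombohedral La$_{0.7}$Sr$_{0.3}$MnO$_3$, CE-type correlations do exist, but they are dynamic [6,7]. The question is therefore why the correlations become static in one structure and not in the other. Chen *et al.* [6] left the difference between these compounds as an open problem, and we know of no derivation of it.

Several ingredients of our answer are known. Static displacements in a solid solution can be treated as a response to concentration waves [8]. Frozen defects that couple linearly to an order parameter produce elastic scattering [9]. Random fields in manganite models were studied in Ref. [10]. Couplings between tilts, strains and *long-range* Jahn-Teller or CE-type order have been analyzed by group theory, including a term that joins shear, in-phase rotation and orbital order [11].

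In this paper, we determine when the dopants exert a random field on the CE-type distortion. A dopant lies midway between two MnO$_2$ layers and acts equally on both. The rotation of the octahedra about the layer normal converts its potential into a force on the CE mode. The forces on the two layers add if the layers rotate in phase, and cancel if they rotate in antiphase. We first prove the resulting selection rule for weak disorder and a general Hamiltonian. We then prove an identity for disorder of any strength in a layer model, and evaluate both results in a solvable example.

We place the Mn ions at the $N$ integer points $\mathbf r$ of a periodic box with even sides, and the $A$ cations at the points $\mathbf a=\mathbf r+(\frac12,\frac12,\frac12)$. The octahedron at $\mathbf r$ is rotated by the axial vector $\boldsymbol\phi(\mathbf r)$, with

$$\phi_z=\gamma(-1)^{r_x+r_y}\ \ \text{(in phase)}\qquad\text{or}\qquad \phi_z=\gamma(-1)^{r_x+r_y+r_z}\ \ \text{(antiphase)}.\tag{1}$$

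The tilts about $x$ and $y$ have amplitudes $\alpha$ and $\beta$, and their patterns follow by cyclic permutation. In Glazer's notation [12], the $O$, $R$ and tetragonal phases are $a^-a^-c^+$, $a^-a^-a^-$ and $a^0a^0c^-$.

Let $\tau(\mathbf r)$ be the difference between the lengths of the octahedron along its $x$ and $y$ axes, and let $\tau_{\mathbf k}=N^{-1/2}\sum_{\mathbf r}e^{-i\mathbf k\cdot\mathbf r}\tau(\mathbf r)$. The CE pattern is a wave of $\tau$ on the line

$$\mathbf k=(\kappa,s\kappa,0),\qquad s=\pm1,\quad 0<\kappa<\pi,\tag{2}$$

at $\kappa=\pi/2$. This is the line scanned in Ref. [3], where $\Delta k=\kappa/\pi$.

Each $A$ site holds a dopant independently with probability $x$. Angular brackets denote the thermal average for fixed dopants, and a bar denotes the average over dopants. The diffuse structure factor is $S=S_{\rm dyn}+S_{\rm st}$, where

$$S_{\rm dyn}=\overline{\langle|\tau_{\mathbf k}-\langle\tau_{\mathbf k}\rangle|^2\rangle},\qquad S_{\rm st}=\overline{\big|\langle\tau_{\mathbf k}\rangle-\overline{\langle\tau_{\mathbf k}\rangle}\big|^2}.\tag{3}$$

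The part $S_{\rm st}$ is elastic. An energy-integrating x-ray measurement sees the sum.

We first consider weak disorder. The Hamiltonian of the average crystal may contain any hopping, exchange, Coulomb, electron-lattice and anharmonic terms. It may also contain the strains and ionic shifts that accompany the tilts. We require only that it depend smoothly on the tilts and be covariant. This means that a cubic space-group operation maps it to the Hamiltonian of the transformed tilt pattern.

The dopants add the term $\sum_{\mathbf r}V(\mathbf r)n(\mathbf r)$, where $n$ is the hole number and

$$V(\mathbf r)=\sum_{\mathbf a}v(\mathbf r-\mathbf a)\,\sigma(\mathbf a).\tag{4}$$

Here $\sigma$ is the dopant occupation minus $x$, and $v$ is a potential of cubic symmetry and arbitrary range. Let $S^{(2)}$ be the leading term of $S_{\rm st}$, of order $v^2$. On the line (2) it obeys the following selection rule.

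*(i) If the tilt about $z$ is in phase, $S^{(2)}$ is generically nonzero and of order $\gamma^2$.*

*(ii) If the tilt about $z$ is antiphase or zero, $S^{(2)}$ is of fourth or higher order in the tilts.*

*(iii) If, in addition to (ii), the tilts about $x$ and $y$ have the same type and magnitude, then $S^{(2)}=0$ to all orders in the tilts.*

Case (i) applies to the $ab$ plane of the $O$ phase. Case (iii) applies to the basal plane of the tetragonal phase and, after relabeling the axes, to all three cube planes of the $R$ phase. This is the pattern observed in Ref. [3]. In case (iii), $S_{\rm st}$ starts at order $v^4$ or higher. The rule places no restriction on $S_{\rm dyn}$, in agreement with Refs. [6,7].

To prove the rule, let $\chi(\mathbf r,\mathbf r')=\partial\langle\tau(\mathbf r)\rangle/\partial V(\mathbf r')$ at $V=0$. Every tilt pattern has period two along each axis. Hence, to first order in $V$,

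$$\langle\tau_{\mathbf k}\rangle=\sum_{\mathbf G}\Gamma_{\mathbf G}V_{\mathbf k+\mathbf G},\qquad \Gamma_{\mathbf G}=\frac1N\sum_{\mathbf r,\mathbf r'}e^{-i\mathbf k\cdot\mathbf r}\chi(\mathbf r,\mathbf r')\,e^{i(\mathbf k+\mathbf G)\cdot\mathbf r'},\tag{5}$$

where each component of $\mathbf G$ is $0$ or $\pi$. We have $V_{\mathbf q}=\hat v(\mathbf q)\sigma_{\mathbf q}$, and the eight waves $\sigma_{\mathbf k+\mathbf G}$ are uncorrelated. Therefore

$$S^{(2)}=x(1-x)\sum_{\mathbf G}|\Gamma_{\mathbf G}\,\hat v(\mathbf k+\mathbf G)|^2,\qquad \hat v(\mathbf q)=\sum_{\mathbf d}v(\mathbf d)\prod_{j=x,y,z}\cos q_jd_j .\tag{6}$$

The components of the Mn-$A$ vectors $\mathbf d$ are half-integers, so $\hat v(\mathbf q)=0$ when $q_z=\pi$. Only the four vectors with $G_z=0$ contribute to Eq. (6). They are $\mathbf 0$, $\mathbf G_+=(\pi,\pi,0)$, $(\pi,0,0)$ and $(0,\pi,0)$. In particular, the wave vector $\mathbf G_-=(\pi,\pi,\pi)$ of the antiphase tilts drops out.

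Now take a cubic operation $g:\mathbf r\to P\mathbf r+\mathbf t$ that leaves $\mathbf k$ and $\mathbf G$ unchanged modulo $2\pi$ and multiplies $\tau$ by $\epsilon=\pm1$. Covariance gives $\chi_{g\phi}(g\mathbf r,g\mathbf r')=\epsilon\chi_\phi(\mathbf r,\mathbf r')$. Changing the summation variables in Eq. (5), we obtain

$$\Gamma_{\mathbf G}[g\boldsymbol\phi]=\epsilon\,e^{i\mathbf G\cdot\mathbf t}\,\Gamma_{\mathbf G}[\boldsymbol\phi].\tag{7}$$

We will also use the fact that the translation $(0,0,1)$ reverses every tilt except an in-phase tilt about $z$.

For case (iii), consider the diagonal mirror and the twofold rotation

$$P_m\mathbf r=(sr_y,sr_x,r_z),\qquad P_2\mathbf r=(sr_y,sr_x,-r_z).\tag{8}$$

Both preserve $\mathbf k$, $\mathbf 0$ and $\mathbf G_+$. Both exchange the $x$ and $y$ axes, so $\epsilon=-1$. They transform the amplitudes $(\alpha,\beta,\gamma)$ into $(-s\beta,-s\alpha,-\gamma)$ and $(s\beta,s\alpha,-\gamma)$, respectively. Thus $P_m$ reverses all tilts if $\beta=s\alpha$, and $P_2$ does so if $\beta=-s\alpha$. Followed by the translation $(0,0,1)$, this operation is a symmetry of the crystal. Equation (7) then gives $\Gamma_{\mathbf 0}=\Gamma_{\mathbf G_+}=0$.

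The two remaining vectors have $e^{i\mathbf G\cdot\mathbf t}=-1$ for $\mathbf t=(1,1,0)$. If the tilts about $x$ and $y$ are antiphase or zero, this translation is a symmetry. If they are in phase, the translation reverses them and preserves $\gamma$. The mirror $z\to-z$ does the same, so the product of the two is a symmetry. In either case $\epsilon=1$, and Eq. (7) gives $\Gamma_{\mathbf G}=0$. This proves (iii).

For case (ii), apply Eq. (7) to the translation $(0,0,1)$. Each $\Gamma_{\mathbf G}$ with $G_z=0$ is even under reversal of all tilts. It vanishes at zero tilt by (iii), so it is at least quadratic. This proves (ii).

In case (i), the same argument leaves $\gamma$ as the only amplitude that can enter linearly. The example below shows that it does enter. The proof used only the transformation properties of $\tau$, so the zeros also hold for the transverse Mn displacement $u_x-su_y$ that accompanies the CE wave.

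The zeros are stable against two extensions of Eq. (4). First, let the dopants couple in any covariant way, for example through their size. In the $R$ and tetragonal phases, only $\sigma_{\mathbf k}$ and $\sigma_{\mathbf k+\mathbf G_-}$ can drive $\tau_{\mathbf k}$ linearly. The symmetry used in (iii) preserves $\sigma_{\mathbf k}$ and reverses $\tau_{\mathbf k}$, so the first coupling vanishes.

When that symmetry is built from $P_2$, it changes $a_x+a_y+a_z$ by an even integer and so preserves $\sigma_{\mathbf k+\mathbf G_-}$ as well. The zero is then exact for *any* dopant coupling. This covers both diagonals of the tetragonal basal plane, and the three face diagonals normal to the trigonal axis in the $R$ phase. Along the other three diagonals of the $R$ phase, size forces are allowed.

Second, keep the coupling to $n(\mathbf r)$ but let $v$ depend smoothly and covariantly on the tilts. In the $R$ phase $\Gamma_{\mathbf 0}=0$, and $\Gamma_{\mathbf G_-}$ is odd in the tilts by Eq. (7). The coefficient of $\sigma_{\mathbf k+\mathbf G_-}$ in $V_{\mathbf k+\mathbf G_-}$ is even in the tilts, by the same translation, and vanishes at zero tilt. The intensity is therefore at most of order $\gamma^6$, compared with $\gamma^2$ in the $O$ phase. Typical tilts are about $0.1$ rad.

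We next turn to disorder of arbitrary strength, which we treat in a layer model. Each of the $L\ge4$ MnO$_2$ layers has an arbitrary Hamiltonian that depends on its own tilts and on the cations in the two adjacent $A$O planes. Both charge and size effects are allowed. The layers do not otherwise interact, and we require covariance under lattice translations and under $z\to-z$.

In layer $z$ we take

$$\boldsymbol\phi=(-1)^{r_x+r_y}(\eta_z\alpha,\ \eta_z\beta,\ \zeta_z\gamma),\qquad \eta_z=(-1)^z,\tag{9}$$

with any sequence $\zeta_z=\pm1$. Let $p$ be the fraction of adjacent layers with opposite $\zeta$. For $\alpha=\beta=\gamma$, the $O$ phase has $p=0$ and the $R$ phase has $p=1$. At any temperature and any in-plane wave vector, we find

$$S_p(k_x,k_y,0)=S_0(k_x,k_y,0)-p\,\Delta,\qquad S_p(k_x,k_y,\pi)=S_0(k_x,k_y,\pi)+p\,\Delta,\tag{10}$$

where $\Delta(k_x,k_y)\ge0$ is given by Eq. (12) below. *The change lies entirely in $S_{\rm st}$, and the average of $S$ over $k_z$ does not depend on the stacking.*

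For the proof, let $X_z$ be the normalized Fourier amplitude of $\tau$ in layer $z$, so that $\tau_{\mathbf k}=L^{-1/2}\sum_ze^{-ik_zz}X_z$. The quantity $Y_z=\langle X_z\rangle-\overline{\langle X_z\rangle}$ depends on the two adjacent cation planes. We use Hoeffding's decomposition [13], $Y_z=U_z+D_z+W_z$. Here $U_z$ is $Y_z$ averaged over the lower plane, so it depends only on the upper one. Likewise, $D_z$ is $Y_z$ averaged over the upper plane. The remainder $W_z$ has zero average over either plane.

The planes are independent. The only two terms in $\sum_ze^{-ik_zz}Y_z$ that can be correlated are therefore $U_z$ and $D_{z+1}$, which depend on the same plane. Hence

$$S_{\rm st}=\frac1L\sum_z\Big[\,\overline{|W_z|^2}+\overline{|U_z+e^{-ik_z}D_{z+1}|^2}\,\Big].\tag{11}$$

Label a layer by its signs $(\eta,\zeta)$. The mirror $z\to-z$ reverses $\eta$ and exchanges the two cation planes, so $D_{-\eta,\zeta}=U_{\eta,\zeta}$ as functions of a cation configuration. A unit translation in the plane reverses both signs and multiplies $X$ by a phase.

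These two operations connect all four kinds of layer. Thus $\overline{|W|^2}$, the sum $\overline{|U|^2}+\overline{|D|^2}$, and the mean thermal variance of $X$ are the same in every layer. The last quantity equals $S_{\rm dyn}$, because the layers are thermally independent. It follows that $S_{\rm dyn}$ and the $k_z$ average of Eq. (11) do not depend on the stacking.

At the plane between layers $z$ and $z+1$, we have $U_z-D_{z+1}=U_{\eta_z,\zeta_z}-U_{\eta_z,\zeta_{z+1}}$. This vanishes when the layers rotate in phase. Otherwise its mean square is

$$\Delta=\overline{|U_{+,+}-U_{+,-}|^2},\tag{12}$$

for either sign of $\eta_z$, by the in-plane translation. Setting $k_z=\pi$ in Eq. (11) gives the second of Eqs. (10). Setting $k_z=0$ and using $|U+D|^2=2|U|^2+2|D|^2-|U-D|^2$ gives the first. This completes the proof.

The argument is a form of reflection positivity [14], applied here to the quenched cations. In $Pbnm$ every $A$O plane is a mirror plane, so the layers on its two sides respond to it identically. No other stacking gives more intensity at $k_z=0$. A first-order change from $p=0$ to $p=1$ removes the intensity $\Delta$ abruptly and leaves the mean-square fluctuation of each octahedron unchanged. These are the two features reported in Refs. [3] and [4].

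A solvable example shows the size of the effect. It also allows an arbitrary three-dimensional stiffness $K(\mathbf k)>0$. We take classical variables $\tau(\mathbf r)$ and $n(\mathbf r)=0,1$, with

$$H=\sum_{\mathbf k}\frac{|K(\mathbf k)\tau_{\mathbf k}-f_{\mathbf k}|^2}{2K(\mathbf k)}-\sum_{\mathbf r}[v_0m(\mathbf r)+\mu]\,n(\mathbf r).\tag{13}$$

Here $m(\mathbf r)$ counts the dopants on the eight neighboring $A$ sites, $v_0>0$, and $f$ is the force exerted by nearby holes. The completed square removes the lattice-mediated interaction between holes. The holes are therefore independent, with occupation $F(m)=[1+e^{-(v_0m+\mu)/T}]^{-1}$ and $\overline F=x$. Moreover, $\langle\tau_{\mathbf k}\rangle=\langle f_{\mathbf k}\rangle/K(\mathbf k)$.

For a central interaction, a hole in the direction $\hat{\mathbf d}$ exerts the force $J[(\hat{\mathbf d}\cdot\mathbf e_x)^2-(\hat{\mathbf d}\cdot\mathbf e_y)^2]$, where $\mathbf e_x$ and $\mathbf e_y$ are the axes of the octahedron. To first order in the tilts, $\mathbf e_x=(1,\phi_z,-\phi_y)$ and $\mathbf e_y=(-\phi_z,1,\phi_x)$. For a hole in the same layer, the bracket is then $\hat d_x^2-\hat d_y^2+4\phi_z\hat d_x\hat d_y$. With couplings $J_1$ and $J_2$ to the first and second neighbors in the layer,

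$$f_{\mathbf k}=2J_1(\cos k_x-\cos k_y)\,n_{\mathbf k}-8J_2\gamma\sin k_x\sin k_y\;n_{\mathbf k+\mathbf G_\pm}.\tag{14}$$

The vector $\mathbf G_+$ applies in the $O$ phase and $\mathbf G_-$ in the $R$ phase. The first term vanishes on the line (2).

For weak disorder, $\langle n_{\mathbf q}\rangle=8x(1-x)(v_0/T)\,\sigma_{\mathbf q}\prod_j\cos(q_j/2)$. On the line (2) this gives

$$S^{(2)}_O=x^3(1-x)^3\left[\frac{64J_2\gamma v_0}{K(\mathbf k)T}\right]^2\sin^4\!\kappa\,\sin^4\frac\kappa2,\qquad S^{(2)}_R=0.\tag{15}$$

Even for constant $K$, the $O$ phase has a broad maximum at $\cos\kappa=-\frac13$, or $\Delta k=0.61$. A minimum of $K$ at the CE position, as suggested by the dynamic correlations [6,7], draws the maximum toward $\Delta k=0.5$.

The example also completes the proof of (i). To make it covariant under all cubic operations, take $K$ of cubic symmetry, add the second Jahn-Teller coordinate with the same stiffness, and include the neighbors in adjacent layers. The new terms in $f$ are either antisymmetric in $k_x^2$ and $k_y^2$ or odd in $d_z$. They vanish on the line (2), so Eq. (15) is unchanged.

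For arbitrary $v_0/T$, the values of $F(m)$ at two sites are correlated only if the sites share an $A$ neighbor. At $\kappa=\pi/2$, pairs separated by one step along $x$ or $y$ drop out of the structure factor, because $\cos(\pi/2)=0$. Thus

$$S_{\rm st}^{O}=\left(\frac{8J_2\gamma}{K}\right)^2(C_0+2C_1),\qquad S_{\rm st}^{R}=\left(\frac{8J_2\gamma}{K}\right)^2(C_0-2C_1).\tag{16}$$

Here $C_0$ is the variance of $F$, and $C_1$ is its covariance between neighbors along $z$. Such neighbors share four $A$ sites. If $g_j$ is the mean of $F$ when $j$ of these sites hold dopants, then $C_1$ is the variance of $g_j$. It is strictly positive, because $F$ increases with $m$.

Consider infinitely strong disorder at $x=\frac14$, the doping of the crystal studied in Ref. [3]. The condition $\overline F=\frac14$ gives $F=0$ for $m\le2$, $F=425/648$ for $m=3$, and $F=1$ for $m\ge4$. For $j=0,\dots,4$ one finds $g_j=0.03465,\ 0.18913,\ 0.53841,\ 0.89111,\ 1$, with weights $(81,108,54,12,1)/256$. Hence $C_0=0.14063$ and $C_1=0.05525$, and

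$$\frac{S^R_{\rm st}}{S^O_{\rm st}}\to0\quad(v_0/T\to0),\qquad \frac{S^R_{\rm st}}{S^O_{\rm st}}\to0.12\quad(v_0/T\to\infty).\tag{17}$$

An eightfold suppression thus survives in the extreme nonlinear limit, whatever the values of $J_2$ and $K$. These ratios refer to a single domain. In an evenly twinned crystal only one third of the $O$ domains have the in-phase axis normal to a given plane, and $0.12$ becomes $0.29$.

This mechanism also bears on the volume-fraction puzzle of Ref. [3]. The ratio of peak to Bragg intensity measured there is about $10^{-5}$, against $2.7\times10^{-2}$ for full CE order. In our picture the static distortion extends through the whole crystal. The quotient of these numbers then measures a mean-square amplitude, corresponding to roughly 2% of the full distortion, and not a volume fraction. Reference [3] suggested a reduced amplitude as one possible explanation. The factor $\gamma$ in Eq. (14) gives a reason for such a reduction.

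We now apply the selection rule to the other perovskite structures. Table I covers all 15 tilt systems [12]. The fourth powers in it are attained generically. Indeed, covariance allows an on-site force $f=(\lambda_x\alpha^2-\lambda_y\beta^2)\,n$, where each $\lambda$ depends only on the type of the corresponding tilt. Added to the example, this force makes $\Gamma_{\mathbf 0}$ nonzero for generic $\lambda$ unless the two tilts agree in type and magnitude. The zeros in the table are therefore the only ones enforced by symmetry.

**TABLE I.** Generic leading dependence of $S^{(2)}$ on the overall tilt size $\phi$, for CE patterns in the three cube planes. A zero holds to all orders in $\phi$.

| Tilt system and space group | $yz$ | $zx$ | $xy$ |
|---|---|---|---|
| $a^0a^0a^0$ ($Pm\bar3m$), $a^-a^-a^-$ ($R\bar3c$) | 0 | 0 | 0 |
| $a^0a^0c^-$ ($I4/mcm$), $a^-a^-c^0$ ($Imma$), $a^-a^-c^-$ ($C2/c$) | $\phi^4$ | $\phi^4$ | 0 |
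| $a^-b^-c^0$ ($C2/m$), $a^-b^-c^-$ ($P\bar1$) | $\phi^4$ | $\phi^4$ | $\phi^4$ |
| $a^0a^0c^+$ ($P4/mbm$), $a^-a^-c^+$ ($Pbnm$), $a^0b^-c^+$ ($Cmcm$), $a^-b^-c^+$ ($P2_1/m$) | $\phi^4$ | $\phi^4$ | $\phi^2$ |
| $a^+a^+c^0$ ($I4/mmm$), $a^+a^+c^-$ ($P4_2/nmc$) | $\phi^2$ | $\phi^2$ | 0 |
| $a^+a^+a^+$ ($Im\bar3$), $a^+b^+c^+$ ($Immm$) | $\phi^2$ | $\phi^2$ | $\phi^2$ |

The $R$ phase is the only tilted structure in which all three planes are protected. Tetragonal $P4/mbm$ is pinned at the same order as $Pbnm$, while the $xy$ plane of orthorhombic $Imma$ is protected. Contracting the $R$ structure along a cube axis produces $a^-a^-c^-$ and leaves the zero in the perpendicular plane intact. The contraction emphasized in Ref. [3] can change the stiffness of the CE mode, but it cannot by itself produce linear pinning.

These results can be tested in three ways. First, Eq. (10) predicts that the static weight of $\tau$ lost from $(\frac14,\frac14,0)$ at the $O$-$R$ transition appears at $(\frac14,\frac14,\frac12)$. Second, impurities on the Mn sites have a potential with no zero at $q_z=\pi$. By Eq. (14), they should restore linear pinning in the $R$ phase.

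The third test is Nd$_{0.5}$Sr$_{0.5}$MnO$_3$, which shows the x-ray peak (see Ref. [3]) and has been assigned to $Imma$ [15]. If that assignment also holds locally, its basal-plane peak cannot arise from linear pinning by the dopant potential. If $Imma$ is only the average of randomly stacked rotations, then $p=\frac12$ and half of $\Delta$ survives. Energy-resolved measurements on this compound would be informative.

The limits of the calculation should be kept in mind. The selection rule is exact at leading order in the disorder, and Eq. (10) is exact for the layer model at fixed tilt amplitudes. We have not solved the case of strong disorder together with general interlayer interactions. Away from the line (2), the first term of Eq. (14) gives a static background that is common to both phases. We have not computed $J_1$, $J_2$ or $K$ for a real material, so we do not predict absolute intensities. Finally, we describe equilibrium pinning, and do not address the glassy freezing proposed in Ref. [5] or the resistivity.

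In summary, we have derived how the average structure of a manganite controls the pinning of CE-type correlations by the dopants. At leading order in the dopant potential, the static intensity is generically nonzero in the $O$ phase, and it vanishes in the $R$ phase and in the tetragonal basal plane, for arbitrary interactions. In a layer model, the $O$ stacking gives the greatest intensity in the CE plane at any disorder strength. The controlling feature is the in-phase tilt, which makes the cation planes of the $O$ phase mirror planes. This criterion reproduces the contrast between the three structures studied in Ref. [3] and extends it to every perovskite tilt system.

---

[1] For a review, see E. Dagotto, T. Hotta, and A. Moreo, Phys. Rep. **344**, 1 (2001).

[2] P. Dai *et al.*, Phys. Rev. Lett. **85**, 2553 (2000); C. P. Adams *et al.*, *ibid.* **85**, 3954 (2000); C. S. Nelson *et al.*, Phys. Rev. B **64**, 174405 (2001).

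[3] V. Kiryukhin, T. Y. Koo, H. Ishibashi, J. P. Hill, and S-W. Cheong, arXiv:cond-mat/0301466 (2003).

[4] V. Kiryukhin, A. Borissov, J. S. Ahn, Q. Huang, J. W. Lynn, and S-W. Cheong, Phys. Rev. B **70**, 214424 (2004).

[5] J. W. Lynn, D. N. Argyriou, Y. Ren, Y. Chen, Y. M. Mukovskii, and D. A. Shulyatev, Phys. Rev. B **76**, 014437 (2007).

[6] Y. Chen, B. G. Ueland, J. W. Lynn, G. L. Bychkov, S. N. Barilo, and Y. M. Mukovskii, arXiv:0810.1772 (2008). That paper uses pseudocubic indexing and describes its crystals as orthorhombic. We follow the standard rhombohedral assignment of La$_{0.7}$Sr$_{0.3}$MnO$_3$; see A. Urushibara *et al.*, Phys. Rev. B **51**, 14103 (1995).

[7] M. Maschek *et al.*, Phys. Rev. B **93**, 045112 (2016); arXiv:1510.01600.

[8] M. A. Krivoglaz, *Theory of X-Ray and Thermal-Neutron Scattering by Real Crystals* (Plenum, New York, 1969).

[9] B. I. Halperin and C. M. Varma, Phys. Rev. B **14**, 4030 (1976).

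[10] A. J. Millis, Phys. Rev. B **53**, 8434 (1996); Y. Motome, N. Furukawa, and N. Nagaosa, Phys. Rev. Lett. **91**, 167204 (2003).

[11] M. A. Carpenter and C. J. Howard, Acta Cryst. B **65**, 134 (2009); M. A. Carpenter *et al.*, Phys. Rev. B **82**, 094101 (2010); B. R. M. Tragheim, E. A. Harbourne, C. Ritter, A. L. Goodwin, and M. S. Senn, *ibid.* **112**, 115119 (2025).

[12] A. M. Glazer, Acta Cryst. B **28**, 3384 (1972); C. J. Howard and H. T. Stokes, *ibid.* **54**, 782 (1998).

[13] W. Hoeffding, Ann. Math. Statist. **19**, 293 (1948).

[14] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[15] V. Caignaert, F. Millange, M. Hervieu, E. Suard, and B. Raveau, Solid State Commun. **99**, 173 (1996).
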